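\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Ot}{\widetilde{\Omega}}
\newcommand{\dO}{\delta\Omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[A short proof of two Cheeger estimates]{A short proof of the Cheeger estimates for Dirichlet-to-Neumann operators on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua, Huang and Wang proved an Escobar-type and a Jammes-type lower bound for the first nontrivial Dirichlet-to-Neumann eigenvalue of a finite graph. We derive both, with the same constants, from one lemma whose proof consists in completing a square.
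\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemannian manifold with boundary, the Dirichlet-to-Neumann (DtN) operator sends a boundary function to the normal derivative of its harmonic extension. Cheeger's estimate for the Laplacian \cite{Che70} has two analogues for the first nontrivial eigenvalue of this operator. That of Escobar \cite{Esc97} combines an isoperimetric constant with a Robin eigenvalue, and that of Jammes \cite{Jam15} is a product of two isoperimetric constants. Hua, Huang and Wang \cite{HHW17} carried both over to graphs. An estimate of Jammes type was found independently by Hassannezhad and Miclo \cite{HM20}.

We work in the setting of \cite{HHW17}. Let $G=(V,E)$ be a finite graph with symmetric weights $\mu_{xy}\geq0$, positive exactly on the edges; loops are allowed. For $\Omega\subset V$, let $\dO$ be the set of vertices outside $\Omega$ having a neighbour in $\Omega$, and put $\Ob=\Omega\cup\dO$. Let $\Ot$ be the graph on $\Ob$ formed by the edges that meet $\Omega$. As in \cite{HHW17}, $\Ot$ is assumed connected and $\dO$ has at least two vertices. Edges inside $\dO$ play no role, so we set $\mu_{xy}=0$ for $x,y\in\dO$. For $x\in\Ob$ and $A\subset\Ob$, write
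\[
m_x=\sum_{y\in\Ob}\mu_{xy},\qquad m(A)=\sum_{x\in A}m_x,\qquad
\mu(\partial_\Omega A)=\sum_{x\in A,\ y\in\Ob\setminus A}\mu_{xy}.
\]
For $f:\Ob\to\R$, the quantity
\[
\frac1{m_x}\sum_{y\in\Ob}\mu_{xy}\bigl(f(x)-f(y)\bigr)
\]
is denoted by $-\Delta f(x)$ if $x\in\Omega$ and by $\frac{\partial f}{\partial n}(x)$ if $x\in\dO$. The DtN operator is $\Lambda\varphi=\frac{\partial u_\varphi}{\partial n}$, where $u_\varphi=\varphi$ on $\dO$ and $\Delta u_\varphi=0$ on $\Omega$. Its smallest positive eigenvalue is $\lambda_1(\Omega)$.

\begin{defi}
The Escobar-type, Jammes-type and classical Cheeger constants of $\Ot$ are
\begin{gather*}
h_E=\min_{m(A\cap\dO)\leq\frac12m(\dO)}\frac{\mu(\partial_\Omega A)}{m(A\cap\dO)},\\
h_J=\min_{m(A)\leq\frac12m(\Ob)}\frac{\mu(\partial_\Omega A)}{m(A\cap\dO)},\qquad
h=\min_{m(A)\leq\frac12m(\Ob)}\frac{\mu(\partial_\Omega A)}{m(A)},
\end{gather*}
where $A$ runs over subsets of $\Ob$ for which the denominator is nonzero. All three are positive, since $\Ot$ is connected.
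\end{defi}

The two main theorems of \cite{HHW17} are the following.

\begin{thm}[{\cite[Theorem 1.2]{HHW17}}]\label{thm:E}
For all $a,k>0$,
\[
\lambda_1(\Omega)\geq\frac{\bigl(2h_E\,\mu_1(k)-a(k+\mu_1(k))\bigr)a}{a^2+2\mu_1(k)},
\]
where $\mu_1(k)$ is the least eigenvalue of $-\Delta$ on $\Omega$ under the Robin condition $\frac{\partial f}{\partial n}+kf=0$ on $\dO$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{HHW17}}]\label{thm:J}
We have
\[
\lambda_1(\Omega)\geq\tfrac12\,h\,h_J.
\]
\end{thm}

In \cite{HHW17} these have separate proofs. For Theorem \ref{thm:E}, the constant $h_E$ is first identified with an $\ell^1$ Sobolev constant, using the minimizing property of medians. The eigenfunction is then shifted by a median, and its positive and negative parts are estimated by the Cauchy--Schwarz inequality and recombined. Finally Young's inequality is applied and the shift is undone. We know of no later proof.

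Theorem \ref{thm:J} is proved there by the method of Jammes. One multiplies and divides a Rayleigh quotient by an auxiliary norm and rewrites that norm as a sum over edges. One then applies $(s+t)^2\leq2(s^2+t^2)$ and the Cauchy--Schwarz inequality, and estimates two quotients of co-area integrals. The same steps appear in the recent generalizations by Hua, Kamtue, Liu, M\"unch and Peyerimhoff \cite{HKLMP25} and by Nicolussi and Pu\dj a \cite[Theorem 3.1]{NP26}.

Here both theorems are read off from Lemma \ref{lem:cut}, which turns an energy bound into a single set with small boundary. Apart from its hypothesis, the only estimate in its proof is
\begin{equation}\label{eq:square}
\bigl(|g(x)-g(y)|-a\,g(x)\bigr)^2\geq0.
\end{equation}
We apply the lemma to the positive part of an eigenfunction. Leaving $a$ free gives Theorem \ref{thm:E}, and taking $a=h$ gives Theorem \ref{thm:J}. The Sobolev constant, the median, the recombination of two parts, the auxiliary norm and the Cauchy--Schwarz inequality are no longer needed. A small change in \eqref{eq:square} also improves Theorem \ref{thm:J}, see Proposition \ref{prop:sharp}.

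\begin{rem}
Several ingredients are borrowed. Passing to the positive part and averaging over the level sets of its square go back to \cite{Che70}, and for graphs to \cite{Dod84,Alo86}. Jammes \cite{Jam15} observed that the sign of the eigenfunction may be chosen by volume or by boundary measure. The parameter $a$ is Escobar's, and the summed form of \eqref{eq:square} is the inequality reached in \cite[Section 4]{HHW17} through the Cauchy--Schwarz and Young inequalities. Selecting one level set by a linear combination of perimeter, boundary measure and volume is in the spirit of Bossel \cite{Bos86} and Daners \cite{Dan06}. Our contribution is the reduction of both theorems to one lemma with a direct proof.
\end{rem}

Section 2 contains the lemma. Sections 3 and 4 deduce Theorems \ref{thm:E} and \ref{thm:J}.

\section{Preliminaries}

Sums over $x,y$ run over all ordered pairs in $\Ob$. For $S\subset\Ob$, put $\langle f,g\rangle_S=\sum_{x\in S}f(x)g(x)m_x$ and $\|f\|_S^2=\langle f,f\rangle_S$. The symmetry of $\mu$ gives Green's formula
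\begin{equation}\label{eq:green}
\begin{aligned}
D(f,g)&:=\frac12\sum_{x,y}\mu_{xy}\bigl(f(x)-f(y)\bigr)\bigl(g(x)-g(y)\bigr)\\
&\phantom{:}=-\langle\Delta f,g\rangle_\Omega+\Bigl\langle\frac{\partial f}{\partial n},g\Bigr\rangle_{\dO}.
\end{aligned}
\end{equation}
We write $D(f)=D(f,f)$.

Let $\lambda=\lambda_1(\Omega)$, and let $u$ be the harmonic extension of an eigenfunction for $\lambda$. By \eqref{eq:green}, $D(u,f)=\lambda\langle u,f\rangle_{\dO}$ for every $f$. The choice $f=1$ shows that $u$ takes both signs on $\dO$. In particular, by connectedness, $\mu(\partial_\Omega A)>0$ for every nonempty $A\subset\{u>0\}$. The choice $f=u_+=\max\{u,0\}$, together with $(s_+-t_+)^2\leq(s-t)(s_+-t_+)$, gives
\begin{equation}\label{eq:pos}
D(u_+)\leq D(u,u_+)=\lambda\|u_+\|_{\dO}^2.
\end{equation}
All of this applies to $-u$ as well, so we are free to choose the sign of $u$.

\begin{lemma}\label{lem:cut}
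Let $a>0$, let $g:\Ob\to[0,\infty)$ be not identically zero, and let $\nu$ be a measure on $\Ob$ such that
\[
D(g)+\frac{a^2}2\|g\|_{\Ob}^2\leq\sum_{x\in\Ob}g(x)^2\nu_x.
\]
Then $a\,\mu(\partial_\Omega A)\leq\nu(A)$ for some nonempty $A\subset\{g>0\}$.
\end{lemma}

\begin{proof}
For $0\leq t<T:=\max g^2$, the set $A_t=\{g^2>t\}$ is a nonempty subset of $\{g>0\}$. It contains $x$ for $t$ in an interval of length $g(x)^2$, and it separates $x$ from $y$ for $t$ in an interval of length $|g(x)-g(y)|\,(g(x)+g(y))$. By the symmetry of $\mu$ and then the hypothesis,
\begin{align*}
\int_0^T\bigl(\nu(A_t)-a\,\mu(\partial_\Omega A_t)\bigr)\,dt
&=\sum_xg(x)^2\nu_x-a\sum_{x,y}\mu_{xy}|g(x)-g(y)|\,g(x)\\
&\geq\frac12\sum_{x,y}\mu_{xy}\bigl(|g(x)-g(y)|-a\,g(x)\bigr)^2\geq0.
\end{align*}
Hence the integrand is nonnegative for some $t\in[0,T)$.
\end{proof}

\section{Escobar-type Cheeger estimate}

The Robin eigenvalue enters through its usual variational description,
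\begin{equation}\label{eq:robin}
\mu_1(k)=\min_{\|f\|_\Omega=1}\bigl(D(f)+k\|f\|_{\dO}^2\bigr)>0.
\end{equation}
Indeed, the form being minimized is positive definite on $\R^{\Ob}$, and by \eqref{eq:green} its Euler--Lagrange equation is the Robin problem.

\begin{proof}[Proof of Theorem \ref{thm:E}]
Choose the sign of $u$ so that $m(\{u>0\}\cap\dO)\leq\frac12m(\dO)$. By \eqref{eq:robin} and \eqref{eq:pos}, $\mu_1(k)\|u_+\|_\Omega^2\leq(\lambda+k)\|u_+\|_{\dO}^2$. Therefore
\[
D(u_+)+\frac{a^2}2\|u_+\|_{\Ob}^2\leq C\|u_+\|_{\dO}^2,
\qquad C:=\lambda+\frac{a^2}2\Bigl(1+\frac{\lambda+k}{\mu_1(k)}\Bigr).
\]
Lemma \ref{lem:cut}, with $g=u_+$ and $\nu(A)=C\,m(A\cap\dO)$, yields a nonempty $A\subset\{u>0\}$ with
\[
a\,\mu(\partial_\Omega A)\leq C\,m(A\cap\dO)\leq\frac{C}{h_E}\,\mu(\partial_\Omega A).
\]
Thus $ah_E\leq C$. Multiplied by $2\mu_1(k)$, this reads
\[
2ah_E\,\mu_1(k)-a^2\bigl(k+\mu_1(k)\bigr)\leq\lambda\bigl(a^2+2\mu_1(k)\bigr).\qedhere
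\]
\end{proof}

\section{Jammes-type Cheeger estimate}

\begin{proof}[Proof of Theorem \ref{thm:J}]
Choose the sign of $u$ so that $m(\{u>0\})\leq\frac12m(\Ob)$. By \eqref{eq:pos}, Lemma \ref{lem:cut} applies with $g=u_+$, $a=h$ and $\nu(A)=\lambda\,m(A\cap\dO)+\frac{h^2}2m(A)$. It yields a nonempty $A\subset\{u>0\}$ with
\[
h\,\mu(\partial_\Omega A)\leq\lambda\,m(A\cap\dO)+\frac{h^2}2m(A)
\leq\Bigl(\frac\lambda{h_J}+\frac h2\Bigr)\mu(\partial_\Omega A).
\]
Thus $\lambda/h_J\geq h/2$.
\end{proof}

\begin{rem}
Let $\rho$ be any nonzero measure on $\Ob$, and replace the constraint in the definitions of $h$ and $h_J$ by $\rho(A)\leq\frac12\rho(\Ob)$. The proof is unchanged if the sign of $u$ is chosen by $\rho$. In the present setting this gives the lower bound of \cite[Theorem 1.3]{HKLMP25}, without the limit of Laplacian eigenvalues used there.
\end{rem}

We end with a refinement, which is not needed for the two theorems. It is the DtN analogue of the classical bound $1-\sqrt{1-h^2}$ for the Laplacian, see \cite{Moh89} and \cite[Chapter 2]{Chu97}. Note that $h\leq1$, because $\mu(\partial_\Omega A)\leq m(A)$.

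\begin{prop}\label{prop:sharp}
We have
\[
\lambda_1(\Omega)\geq\frac{h\,h_J}{1+\sqrt{1-h^2}}.
\]
\end{prop}

\begin{proof}
Let $0<b<h/(1+\sqrt{1-h^2})$, so that $b<1$ and $2b\leq h(1+b^2)$. In the notation of Lemma \ref{lem:cut},
\begin{multline*}
\frac12\sum_{x,y}\mu_{xy}\Bigl(|g(x)-g(y)|-b\bigl(g(x)+g(y)\bigr)\Bigr)^2\\
=(1-b^2)D(g)+2b^2\|g\|_{\Ob}^2-2b\int_0^T\mu(\partial_\Omega A_t)\,dt.
\end{multline*}
So for $a=2b$ the lemma remains true with $(1-b^2)D(g)$ in place of $D(g)$. Arguing as for Theorem \ref{thm:J}, with $\nu(A)=(1-b^2)\lambda\,m(A\cap\dO)+2b^2m(A)$, we get
\[
2b\leq(1-b^2)\frac\lambda{h_J}+\frac{2b^2}h\leq(1-b^2)\frac\lambda{h_J}+b(1+b^2).
\]
Hence $\lambda\geq b\,h_J$, and we let $b$ increase to $h/(1+\sqrt{1-h^2})$.
\end{proof}

\begin{example}
Let $G$ be a star with $n\geq2$ leaves and unit weights, and let $\Omega$ consist of the centre. Then $\Lambda$ subtracts from a function its mean, so $\lambda_1(\Omega)=1$. The sets with $m(A)\leq\frac12m(\Ob)=n$ are $\Omega$ and the sets of leaves, so $h=h_J=1$. Thus equality holds in Proposition \ref{prop:sharp}.
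\end{example}

\end{document}
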